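\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{lm}{Lemma}[section]
\newtheorem{tr}{Theorem}
\newtheorem{cor}{Corollary}[section]
\newtheorem{corr}{Corollary}
\newtheorem{pr}{Proposition}[section]
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title[Minimal presentation of supersymmetric polynomials]{A minimal presentation of the algebra of supersymmetric polynomials in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grishkov, Marko and Zubkov \cite{gmz} found an infinite system of generators of the algebra $A_s$ of supersymmetric polynomials in characteristic $p>2$. They identified $A_s$ with the algebra of polynomial adjoint invariants of the supergroup $GL(m|n)$.

We determine minimal generators and minimal defining relations of $A_s$ for all $m$, $n$ and all primes $p$. For $m\geq n\geq 1$ there are $m+pn$ generators, and the sharp bound on their degrees is $m+(p-1)n$. We also prove that $A_s$ is Cohen--Macaulay, and that it is Gorenstein exactly when $p=2$.
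\end{abstract}
\maketitle

\section*{Introduction and notation}

Let $K$ be a field of characteristic $p>0$. Write $B=B(m|n)$ for the algebra of polynomials in $K[x_1,\ldots,x_m,y_1,\ldots,y_n]$ that are symmetric in each of the two sets of variables. Its subalgebra of supersymmetric polynomials is
\[A_s=\Big\{f\in B:\ \frac{d}{dT}\big(f|_{x_m=y_n=T}\big)=0\Big\}.\]
The two sets of variables play the same role, so we assume $m\geq n\geq 1$ and put $\delta=m-n$. Let $\sigma_i$ and $h_i$ be the elementary and the complete symmetric polynomials, with $h_i=0$ for $i<0$. Elements $c_r=c_r(m|n)$ of $A_s$ are defined by
\[\sum_{r\geq 0}c_ru^r=\frac{(1+x_1u)\cdots(1+x_mu)}{(1+y_1u)\cdots(1+y_nu)}.\]

In characteristic zero the $c_r$ generate $A_s$ by a theorem of Stembridge \cite{s}, and $A_s$ is not finitely generated \cite{kt}. Sergeev \cite{ser}, extending work of Kantor and Trishin, showed that the defining relations in that case are infinitely many minors of a Hankel matrix.

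For $p>2$, Grishkov, Marko and Zubkov \cite[Theorem 1]{gmz} confirmed a conjecture of La Scala and Zubkov \cite{lz} by showing that $A_s$ is generated by
\[c_r\ (r\geq 0),\quad \sigma_i(x)^p,\quad \sigma_j(y)^p,\quad \sigma_m(x)^k\sigma_n(y)^{p-k}\ (0<k<p).\]
It is implicit in the proof of their Proposition 1.1 that the first and third families suffice. They also proved finite generation, by a Noetherian argument that gives no bound. We know of no earlier determination of the minimal generators, the relations or the depth of $A_s$ for general $m$ and $n$.

To state our result, put $N=m+(p-1)n$ and
\[P=K[X_1,\ldots,X_N,Z_1,\ldots,Z_n],\qquad Z_0=1.\]
Let $\pi:P\to A_s$ send $X_r$ to $c_r$ and $Z_j$ to $\sigma_j(y)^p$. Set $w_i=(-1)^iX_{\delta+1+i}$ for $0\leq i<pn$, and define the remaining $w_i\in P$ by the recurrence
\begin{equation}\label{rec}
\sum_{j=0}^n(-1)^jZ_jw_{i+p(n-j)}=0\qquad(i\geq 0).
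\end{equation}
Let $\mathbb N=\{0,1,2,\ldots\}$. For $a\in\mathbb N^k$ and $b\in\mathbb N$ put $|a|=\sum a_i$ and
\begin{equation}\label{Q}
\begin{gathered}
{}[a]=\det(w_{a_i+j-1})_{1\leq i,j\leq k},\\
Q(a;b)=\sum_{j=0}^n(-1)^jZ_j\sum_{\substack{e\in\mathbb N^k\\ |e|=n+b-k+1-j}}[a+pe].
\end{gathered}
\end{equation}
Finally, let $n_0\in\{0,\ldots,p-1\}$ be the residue of $n$ modulo $p$.

\begin{tr}\label{main}
Let $K$ be any field of characteristic $p\geq 2$.
\begin{itemize}
\item[(a)] The $m+pn$ elements
\[c_1,\ldots,c_{m+(p-1)n},\quad \sigma_1(y)^p,\ldots,\sigma_n(y)^p\]
generate $A_s$. This algebra cannot be generated by fewer elements, nor by elements of degree less than $m+(p-1)n$.
\item[(b)] The ideal $\ker\pi$ is minimally generated by the $Q(a_1,\ldots,a_k;b)$ with $2\leq k\leq\min(p,n+1)$,
\[0\leq a_1<\ldots<a_k<p\quad\text{and}\quad 0\leq b<n-\min(k-2,n_0).\]
\item[(c)] The algebra $A_s$ is Cohen--Macaulay. It is a free module of rank $p^n$ over the polynomial algebra
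\[K[c_1,\ldots,c_m,\sigma_1(y)^p,\ldots,\sigma_n(y)^p].\]
It is a complete intersection if $p=2$, and it is not Gorenstein if $p>2$.
\end{itemize}
\end{tr}

The closest results to (c) that we know are those of \cite{bces} and \cite{er}. They establish the Cohen--Macaulay property over $\mathbb C$ for generic deformations of the supersymmetry condition, by means of rational Cherednik algebras. They do not cover the undeformed condition, and our method is different.

Now suppose that $K$ is algebraically closed and $p>2$. Let $R$ be the algebra of conjugation invariant functions on $GL(m|n)$, and let $R_{pol}$ be its subalgebra of polynomial functions. Write $C_{00}$ and $C_{11}$ for the diagonal blocks of the generic matrix, and $\sigma_j(M)$ for the sum of the principal $j\times j$ minors of a matrix $M$. Let $C_r$ be the supertrace of the $r$-th exterior power of the natural supermodule.

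\begin{tr}\label{inv}
The elements $C_1,\ldots,C_{m+(p-1)n}$ and $\sigma_j(C_{11})^p$, where $1\leq j\leq n$, form a minimal system of generators of $R_{pol}$. A minimal system of relations among them is given by Theorem \ref{main}(b).
\end{tr}
\begin{proof}
By \cite{lz} (see the proof of \cite[Theorem 2]{gmz}), these elements lie in $R_{pol}$, and restriction to diagonal matrices embeds $R_{pol}$ in $A_s$. The embedding takes $C_r$ to $c_r$ and $\sigma_j(C_{11})^p$ to $\sigma_j(y)^p$. Now apply Theorem \ref{main}.
\end{proof}

\begin{corr}
The algebras $R_{pol}$ and $R$ are Cohen--Macaulay.
\end{corr}
\begin{proof}
We have $R_{pol}\simeq A_s$, and $R$ is the localization of $R_{pol}$ at $\sigma_m(C_{00})^p\sigma_n(C_{11})^p$ by \cite[Corollary 1]{gmz}.
\end{proof}

\section{$d$-supersymmetric polynomials}

Our arguments do not need the characteristic to be tied to the exponents of $T$. In this section $K$ is any commutative ring and $d\geq 2$ is any integer. Call $f\in B$ \emph{$d$-supersymmetric} if every exponent of $T$ in $f|_{x_m=y_n=T}$ is divisible by $d$. These polynomials form a graded algebra $A_d$. It contains all $c_r$ and the elements
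\[z_j=\sigma_j(y_1^d,\ldots,y_n^d).\]
If $K$ is a field of characteristic $p$ and $d=p$, then $A_d=A_s$ and $z_j=\sigma_j(y)^p$.

We construct a basis of $A_d$ by successive restriction to hyperplanes $x_i=y_j$, a device that goes back to \cite{s}. For $0\leq k\leq n$ put
\[B_k=B(\delta+k|k),\qquad \Res_k=\prod_{i\leq\delta+k,\ j\leq k}(x_i-y_j).\]
Let $K[X]=K[X_1,X_2,\ldots]$, and define $\varepsilon_k:K[X]\to B_k$ by $X_r\mapsto c_r(\delta+k|k)$. For a partition $\lambda$ set
\[S_\lambda=\det(X_{\lambda_i-i+j}),\qquad \kappa(\lambda)=\#\{i\geq 1:\lambda_i\geq\delta+i\},\]
where $X_0=1$ and $X_r=0$ for $r<0$. By the Jacobi--Trudi formula, the $S_\lambda$ form a basis of $K[X]$.

We use the vanishing and factorization theorems for hook Schur polynomials, which are identities over $\mathbb Z$ (see \cite[Section 6]{br} or \cite[I.3, Example 23]{mac}). The first says that $\varepsilon_k(S_\lambda)=0$ if $\kappa(\lambda)>k$. For the second, note that the partitions with $\kappa(\lambda)=k$ are exactly
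\[\lambda=(\delta+k+\mu_1,\ldots,\delta+k+\mu_k,\nu_1,\nu_2,\ldots),\]
where $\mu$ is a partition with at most $k$ parts and $\nu$ is a partition with $\nu_1\leq\delta+k$. For such $\lambda$,
\begin{equation}\label{fact}
\varepsilon_k(S_\lambda)=\pm\Res_k\cdot s_\mu(y_1,\ldots,y_k)\,s_{\nu'}(x_1,\ldots,x_{\delta+k}).
\end{equation}
Here $s_\mu$ is a Schur polynomial and $\nu'$ is the conjugate of $\nu$. Thus the $\varepsilon_k(S_\lambda)$ with $\kappa(\lambda)=k$ form a basis of $\Res_kB_k$.

Define $\rho_k:B\to B_k[T_1,\ldots,T_{n-k}]$ by substituting $x_{\delta+k+i}=y_{k+i}=T_i$, and put $\rho_{-1}=0$. Then $\rho_n$ is the identity, $\rho_k\varepsilon_n=\varepsilon_k$, and $\rho_k(f)$ is symmetric in the $T_i$. Let $F_k$ be the algebra of symmetric polynomials in $T_1^d,\ldots,T_{n-k}^d$ with coefficients in $B_k$.

\begin{lm}\label{res}
If $f\in B$ and $\rho_{k-1}(f)=0$, then all coefficients of $\rho_k(f)$, as a polynomial in the $T_i$, lie in $\Res_kB_k$. If moreover $f\in A_d$, then $\rho_k(f)\in\Res_kF_k$.
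\end{lm}
\begin{proof}
The first claim is trivial for $k=0$. For $k>0$ the coefficients vanish at $x_{\delta+k}=y_k$, so by symmetry they are divisible by every factor of $\Res_k$. Each factor is a non-zero-divisor modulo any other factor. Hence the coefficients are divisible by $\Res_k$, and the quotients are symmetric. If $f\in A_d$, then by symmetry all exponents of each $T_i$ are divisible by $d$.
\end{proof}

For $0\leq k\leq n$ let $\mathcal B_k$ be the family of elements
\[\varepsilon_n(S_\lambda)\,z_1^{\beta_1}\cdots z_{n-k}^{\beta_{n-k}},\qquad \kappa(\lambda)=k,\quad \beta\in\mathbb N^{n-k}.\]

\begin{pr}\label{basis}
The family $\mathcal B_k$ is annihilated by $\rho_j$ for $j<k$, and $\rho_k$ takes it to a basis of $\Res_kF_k$. The families $\mathcal B_0,\ldots,\mathcal B_n$ together form a basis of $A_d$.
\end{pr}
\begin{proof}
The first claim is the vanishing theorem. Next, $F_k$ is a polynomial algebra over $B_k$ in the $\sigma_j(T^d)$, $1\leq j\leq n-k$, and
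\[\rho_k(z_j)=\sigma_j(T^d)+\sum_{i=1}^j\sigma_i(y_1^d,\ldots,y_k^d)\,\sigma_{j-i}(T^d).\]
So $F_k$ is also a polynomial algebra over $B_k$ in $\rho_k(z_1),\ldots,\rho_k(z_{n-k})$. With \eqref{fact} this gives the second claim.

Given a nontrivial linear relation, take the least $k$ such that $\mathcal B_k$ occurs in it. Applying $\rho_k$ gives a contradiction. Now let $f\in A_d$ and $\rho_{k-1}(f)=0$. By Lemma \ref{res} we can subtract a linear combination of $\mathcal B_k$ to achieve $\rho_k(f)=0$. Doing this for $k=0,\ldots,n$ reduces any $f\in A_d$ to zero.
\end{proof}

Write $(q)_r=(1-q)(1-q^2)\cdots(1-q^r)$. Adding the Hilbert series of the spaces $\Res_kF_k$ gives the following formula.

\begin{cor}\label{hilb}
The Hilbert series of $A_d$ is
\[H(q)=\sum_{k=0}^n\frac{q^{k(\delta+k)}}{(q)_{\delta+k}\,(q)_k\,(q^d)_{n-k}}.\]
\end{cor}

Omitting the factors $(q^d)_{n-k}$ gives the characteristic zero formula of Molev and Mukhin \cite[Proposition A.1]{mm}.

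\section{Proof of Theorem \ref{main}(a) and (b)}

In this section and the next, $K$ is any field and $d\geq 2$. As in \cite{ser}, we show that our relations reduce every polynomial to the span of a known basis. We then determine which of the relations are needed.

Put $D=K[Z_1,\ldots,Z_n]$ and $\widehat P=D[X_1,X_2,\ldots]$. The homomorphism $\widehat\pi:\widehat P\to A_d$ given by $X_r\mapsto c_r$ and $Z_j\mapsto z_j$ is surjective by Proposition \ref{basis}. It is graded if $\deg X_r=r$ and $\deg Z_j=dj$. We also use the \emph{$X$-degree} on $\widehat P$, for which each $X_r$ with $r\geq1$ has degree one and $D$ has degree zero.

In $\widehat P$ set $w_i=(-1)^iX_{\delta+1+i}$ for all $i\geq 0$. Define $[a]$ and $Q(a;b)$ by \eqref{Q} with $d$ in place of $p$. For $a\in\mathbb N^k$ they are homogeneous in both gradings, of $X$-degree $k$. For $1\leq k\leq n+1$, let $J_k$ be the ideal generated by all $Q(a;0)$ with $a\in\mathbb N^j$ and $1\leq j\leq k$. Put $J=J_{n+1}$.

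Define a $D$-linear map
\[\ell_k:D[t_1,\ldots,t_k]\to\widehat P,\qquad t^a=t_1^{a_1}\cdots t_k^{a_k}\mapsto w_{a_1}\cdots w_{a_k}.\]
It is invariant under permutations of the $t_i$, and
\begin{equation}\label{minor}
\ell_k\big(t^a\det(t_i^{b_j})\big)=\det(w_{a_i+b_j}).
\end{equation}
Put $\Delta_k=\det(t_i^{j-1})=\prod_{i<j}(t_j-t_i)$ and $U_i=t_i^d$, and let
\[\gamma_{k,b}(U_1,\ldots,U_k)=\sum_{j=0}^n(-1)^jZ_j\,h_{n+b-k+1-j}(U_1,\ldots,U_k),\qquad \gamma_k=\gamma_{k,0}.\]
Then $[a]=\ell_k(\Delta_kt^a)$ and $Q(a;b)=\ell_k(\Delta_kt^a\gamma_{k,b})$.

For a nonempty $I\subset\{1,\ldots,k\}$ let $\gamma_I$ denote $\gamma_{|I|}$ in the variables $U_i$, $i\in I$. Omitting the variable $U_i$ from $h_s$ gives $h_s-U_ih_{s-1}$. Hence for $k\geq 2$ we have the usual identities for divided differences:
\begin{align}
(U_i-U_j)\gamma_k&=\gamma_{\{1,\ldots,k\}\setminus\{j\}}-\gamma_{\{1,\ldots,k\}\setminus\{i\}},\label{dd1}\\
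\gamma_{k,b+1}&=U_1\gamma_{k,b}+\gamma_{k-1,b}(U_2,\ldots,U_k).\label{dd2}
\end{align}

\begin{lm}\label{sub}
If $k\leq n+1$, $\emptyset\neq I\subset\{1,\ldots,k\}$ and $u\in D[t_1,\ldots,t_k]$, then $\ell_k(\Delta_ku\gamma_I)\in J_{|I|}$.
\end{lm}
\begin{proof}
After permuting the variables we may assume $I=\{1,\ldots,j\}$. Since $\Delta_j$ divides $\Delta_k$, the element is a $D$-linear combination of elements
\[\ell_k(\Delta_jt^a\gamma_j)=Q(a_1,\ldots,a_j;0)\,w_{a_{j+1}}\cdots w_{a_k}.\qedhere\]
\end{proof}

Expand the generating function of the $c_r(\delta+k|k)$ in partial fractions. Its polynomial part has degree $\delta$. So there are rational functions $\alpha_1,\ldots,\alpha_k$ of $x$ and $y$, depending on $k$, such that
\begin{equation}\label{pf}
\varepsilon_k(w_i)=\alpha_1y_1^i+\ldots+\alpha_ky_k^i\qquad(i\geq 0).
\end{equation}

\begin{lm}\label{ideal}
For $1\leq k\leq n+1$, the ideal $I_k$ of $K[X]$ generated by the $[a]$ with $a\in\mathbb N^k$ is the span of the $S_\lambda$ with $\kappa(\lambda)\geq k$.
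\end{lm}
\begin{proof}
This is essentially the presentation in \cite{ser}; we include a short proof. Suppose $\kappa(\lambda)\geq k$. Then $a_i=\lambda_i-i-\delta\geq 0$ for $i\leq k$. Every maximal minor of the first $k$ rows of $S_\lambda$ has the form $\pm\det(w_{a_i+b_j})$ with $b_j\geq0$. It lies in $I_k$ by \eqref{minor}, because $\Delta_k$ divides $\det(t_i^{b_j})$. Laplace expansion gives $S_\lambda\in I_k$.

Conversely, by \eqref{pf} the map $\varepsilon_{k-1}$ sends the matrix defining $[a]$ to a matrix of rank less than $k$. Thus $I_k\subset\ker\varepsilon_{k-1}$. The $\varepsilon_{k-1}(S_\lambda)$ with $\kappa(\lambda)<k$ are linearly independent, by Proposition \ref{basis} for $(\delta+k-1|k-1)$, or by \eqref{fact} if $k=1$. So this kernel is spanned by the $S_\lambda$ with $\kappa(\lambda)\geq k$.
\end{proof}

\begin{pr}\label{ker}
The kernel of $\widehat\pi$ is $J$.
\end{pr}
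\begin{proof}
By \eqref{pf}, for $v\in D[t_1,\ldots,t_k]$ we have
\[\widehat\pi\ell_k(v)=\sum_{1\leq j_1,\ldots,j_k\leq n}\alpha_{j_1}\cdots\alpha_{j_k}\,v(y_{j_1},\ldots,y_{j_k})|_{Z=z}.\]
Take $v=\Delta_kt^a\gamma_k$. A term with a repeated index vanishes because of $\Delta_k$. For distinct indices, $\gamma_k(y_{j_1}^d,\ldots,y_{j_k}^d)|_{Z=z}=0$. This holds for $k=1$ since $\gamma_1(U)|_{Z=z}=\prod_j(U-y_j^d)$, and it follows for larger $k$ from \eqref{dd1} by induction. Hence $J\subset\ker\widehat\pi$.

Let $V$ be the span of the $S_\lambda Z_1^{\beta_1}\cdots Z_{n-k}^{\beta_{n-k}}$ with $\kappa(\lambda)=k\leq n$. By Proposition \ref{basis}, $\widehat\pi$ is injective on $V$. So it suffices to prove $\widehat P=V+J$. Put $I_0=K[X]$. We show that $I_kD\subset V+J$ by descending induction on $k$. For $k=n+1$ we have $\gamma_{n+1}=1$, so $I_{n+1}\subset J$.

Let $k\leq n$ and $n-k<i\leq n$, and set $j=n-i+1$, so that $1\leq j\leq k$. The polynomial $\gamma_j$ is $\pm Z_i$ plus a combination of $Z_0,\ldots,Z_{i-1}$ with coefficients in $K[t_1,\ldots,t_j]$. By Lemma \ref{sub}, $\ell_k(\Delta_kt^a\gamma_j)\in J$ for all $a$. Therefore
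\[Z_iI_k\subset Z_0I_k+\ldots+Z_{i-1}I_k+J.\]
Each use of this inclusion lowers the weight $\sum s\beta_s$ of a monomial $Z^\beta$. It follows that
\[I_kD\subset I_k\,K[Z_1,\ldots,Z_{n-k}]+J,\]
and this is also true, trivially, for $k=0$. By Lemma \ref{ideal} the right side lies in $V+I_{k+1}D+J$. This completes the induction.
\end{proof}

For $2\leq k\leq n+1$, let $M_k$ be the component of $X$-degree $k$ of $J_k/J_{k-1}$. This $D$-module consists of the relations of $X$-degree $k$ modulo the consequences of lower ones. To describe it, take a new variable $U$ and put
\[\gamma^{(i)}=\gamma_{i+1}(U,\ldots,U)=\sum_{j=0}^{n-i}(-1)^j\binom{n-j}{i}Z_jU^{n-j-i},\]
\[O_k=D[U]/(\gamma^{(0)},\ldots,\gamma^{(k-2)}).\]
The last term of $\gamma^{(i)}$ is $\pm Z_{n-i}$, so these equations eliminate $Z_{n-k+2},\ldots,Z_n$. Thus $O_k=K[Z_1,\ldots,Z_{n-k+1},U]$ is a polynomial algebra, and $\gamma^{(k-1)}$ is nonzero in it. Let $\Sigma_k$ be the set of sequences $0\leq a_1<\ldots<a_k<d$. It is empty if $k>d$.

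\begin{pr}\label{Mk}
For $2\leq k\leq n+1$ there is an isomorphism of $D$-modules
\[\psi:\bigoplus_{a\in\Sigma_k}O_k\,\mathbf e_a\to M_k,\qquad U^b\mathbf e_a\mapsto Q(a;b)+J_{k-1}.\]
\end{pr}
\begin{proof}
For $u\in D[t_1,\ldots,t_k]$ let $\chi(u)$ be the class of $\ell_k(\Delta_ku\gamma_k)$ in $M_k$. The map $\chi$ is $D$-linear, and it is surjective by the definition of $J_k$. Let $\mathfrak a$ be the ideal of $D[t_1,\ldots,t_k]$ generated by the $\gamma_I$ for nonempty proper subsets $I$ of $\{1,\ldots,k\}$. Let $\mathfrak b$ be the ideal $\{u:u\gamma_k\in\mathfrak a\}$. By Lemma \ref{sub}, $\ell_k(\Delta_k\mathfrak a)\subset J_{k-1}$, so $\chi(\mathfrak b)=0$.

\emph{The map is well defined.} The ideal $\mathfrak b$ contains $\mathfrak a$, and by \eqref{dd1} it contains all $U_i-U_j$. Hence it contains $\gamma_j(U_1,\ldots,U_1)$ for $j<k$. We can therefore define
\[\psi(\varphi(U)\mathbf e_a)=\chi(t^a\varphi(U_1)).\]
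We have $\gamma_{1,b}=U_1^b\gamma_1$. By \eqref{dd2} and induction on $j$ and $b$, the polynomial $\gamma_{j,b}$ in any $j<k$ of the variables $U_i$ lies in $\mathfrak a$. Applying \eqref{dd2} again gives $\gamma_{k,b}\equiv U_1^b\gamma_k\pmod{\mathfrak a}$. So $Q(a;b)$ lies in $J_k$ and has class $\chi(t^aU_1^b)$, for every $a\in\mathbb N^k$.

\emph{The map is surjective.} Modulo $\mathfrak b$, every monomial in the $t_i$ is congruent to some $t^aU_1^b$ with all $a_i<d$. So the corresponding $Q(a;b)$ generate $M_k$. Permuting the $a_i$ changes $Q(a;b)$ at most by a sign. If $a_i=a_j$ with $i\neq j$, then $Q(a;b)=0$ in every characteristic: in \eqref{Q} the terms with $e_i=e_j$ vanish and the others cancel in pairs. Thus only $a\in\Sigma_k$ are needed.

\emph{The map is injective.} Define a homomorphism of $D$-algebras $\tau:\widehat P\to O_k[Y_0,\ldots,Y_{d-1}]$ by
\[X_1,\ldots,X_\delta\mapsto 0,\qquad w_{i+de}\mapsto U^eY_i\quad(0\leq i<d,\ e\geq0).\]
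Then $\tau\ell_j(U_iv)=U\,\tau\ell_j(v)$ for $i\leq j$. Hence $\tau Q(a;0)=\gamma^{(j-1)}\tau[a]$ for $a\in\mathbb N^j$. Therefore $\tau(J_{k-1})=0$, and
\[\tau\psi\Big(\sum_a\varphi_a\mathbf e_a\Big)=\gamma^{(k-1)}\sum_a\varphi_a\,\tau[a].\]
Since $O_k$ is a domain and $\gamma^{(k-1)}\neq0$, it remains to show that the $\tau[a]$, $a\in\Sigma_k$, are linearly independent over $O_k$. Their coefficients lie in $K[U]\subset O_k$. It is enough to prove independence over $K$ after setting $U=0$, for then the coefficient matrix has a nonzero maximal minor.

At $U=0$ we obtain $\det(Y_{a_i+j-1})$, where $Y_s=0$ for $s\geq d$. Give $Y_s$ weight $s^2$. The antidiagonal product $\prod_iY_{a_i+k-i}$ is nonzero, because $a_i+k-i\leq a_k<d$. By the rearrangement inequality it is the only term of least weight. Its indices $a_i+k-i$ are nondecreasing in $i$, so it determines $a$. Thus the determinants have distinct terms of least weight and are linearly independent.
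\end{proof}

Setting all $Z_j$ equal to zero in the definition of $O_k$ gives
\begin{equation}\label{nu}
\begin{gathered}
O_k/(Z_1,\ldots,Z_n)=K[U]/(U^{\omega_k}),\\
\omega_k=n-\max\Big\{0\leq i\leq k-2:\ \binom ni\neq 0\text{ in }K\Big\}.
\end{gathered}
\end{equation}

\medskip

{\it Proof of Theorem \ref{main}(a) and (b).}
We keep $d$ arbitrary until the last step. Put $N=\delta+dn$ and $P=D[X_1,\ldots,X_N]$. The ideal $J_1$ is generated by the left sides of \eqref{rec}, with $d$ in place of $p$. These express $X_{N+1},X_{N+2},\ldots$ successively through earlier variables. So $\widehat P/J_1=P$. By Proposition \ref{ker}, the induced map $\pi:P\to A_d$ is surjective with kernel $\bar J=J/J_1$.

Let $\mathfrak m$ be the ideal of $P$ generated by all variables. The ideal $\bar J$ is generated in $X$-degrees $2,\ldots,n+1$, so $\bar J\subset\mathfrak m^2$. Hence $c_1,\ldots,c_N,z_1,\ldots,z_n$ give a basis of $A_d^+/(A_d^+)^2$, where $A_d^+$ is the ideal of elements without constant term. Any generating set spans this space after its constant terms are removed. So it has at least $N+n=m+dn$ elements, and one of them has degree at least $N$. For $d=p$ this is (a).

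The space $\bar J/\mathfrak m\bar J$ is concentrated in $X$-degrees $2,\ldots,n+1$. Its component of $X$-degree $k$ is $M_k/(Z_1,\ldots,Z_n)M_k$. By Proposition \ref{Mk}, \eqref{nu} and the graded Nakayama lemma, $\bar J$ is minimally generated by
\begin{equation}\label{minrel}
Q(a;b),\qquad 2\leq k\leq\min(d,n+1),\quad a\in\Sigma_k,\quad 0\leq b<\omega_k.
\end{equation}
Now let $d=p$ be the characteristic of $K$. For $0\leq i<p$ we have $\binom ni\equiv\binom{n_0}i\pmod p$, which is nonzero exactly when $i\leq n_0$. So $\omega_k=n-\min(k-2,n_0)$ in \eqref{minrel}, and (b) follows.
\qed

\section{Proof of Theorem \ref{main}(c)}

We extend the linear equations defining $A_d$ to an exact complex whose terms have known depth. The complex is dual to a Koszul complex. We identify graded duals with spaces of symmetric polynomials, which is the functional realization used by Feigin and Stoyanovsky \cite{fs}.

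Let $\Omega$ be the set of positive integers not divisible by $d$. Let $W_r$ be the span of the determinants $\det(T_i^{s_j})_{1\leq i,j\leq r}$ with $s_1<\ldots<s_r$ in $\Omega$, and let $W_0=K$. Put $L^r=B_{n-r}\otimes W_r$ for $0\leq r\leq n$. Let $\mathrm{pr}_i$ delete all monomials in which the exponent of $T_i$ is divisible by $d$. For $f\in L^r$ with $r<n$ define
\[\partial f=\sum_{i=1}^{r+1}(-1)^{i-1}\,\mathrm{pr}_i\, f(x,T_i\,|\,y,T_i;\,T_1,\ldots,\widehat{T_i},\ldots,T_{r+1}),\]
where $x=(x_1,\ldots,x_{m-r-1})$ and $y=(y_1,\ldots,y_{n-r-1})$.

\begin{pr}\label{kos}
The maps $\partial$ form an exact sequence
\[0\to A_d\to L^0\to L^1\to\ldots\to L^n\to 0.\]
\end{pr}
\begin{proof}
Take variables $\xi_i,\eta_i$ for $i\geq 0$. Put $\xi(T)=\sum\xi_iT^i$ and $\eta(T)=\sum\eta_iT^i$, and write $\xi(T)\eta(T)=\sum g_sT^s$. Over $\overline K$, the equations $g_0=\ldots=g_e=0$ say that $T^i$ divides $\xi(T)$ and $T^{e+1-i}$ divides $\eta(T)$ for some $0\leq i\leq e+1$. This is the familiar description of the jets of a node; compare \cite{gs}. The zero set therefore has codimension $e+1$. Hence the quadrics $g_0,\ldots,g_e$, and any subset of them, form a regular sequence in $K[\xi_0,\ldots,\xi_e,\eta_0,\ldots,\eta_e]$.

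Consider the Koszul complex $K[\xi,\eta]\otimes\Lambda(\theta_s:s\in\Omega)$ with differential $\theta_s\mapsto g_s$. Give $\xi_i$, $\eta_i$, $\theta_s$ the degrees $(1,0,i)$, $(0,1,i)$, $(1,1,s)$. The component of degree $(m,n,e)$ is a finite-dimensional subcomplex that involves only indices at most $e$. So it has no homology in positive homological degrees. Take the direct sum over $e$ of the duals of these subcomplexes.

Put $\theta(T)=\sum_{s\in\Omega}\theta_sT^s$. To a functional in homological degree $r$ assign the polynomial obtained by applying it, coefficient by coefficient, to
\[\xi(x_1)\cdots\xi(x_{m-r})\,\eta(y_1)\cdots\eta(y_{n-r})\,\theta(T_1)\cdots\theta(T_r).\]
The basis dual to the monomials goes to the products of a monomial symmetric polynomial in $x$, one in $y$, and a determinant $\det(T_i^{s_j})$. This identifies the $r$-th term of the dual complex with $L^r$.

The Koszul differential sends $\theta(T_i)$ to $\mathrm{pr}_i(\xi(T_i)\eta(T_i))$, so its dual is $\partial$. Thus $L^\bullet$ is a complex that is exact in positive degrees. The kernel of $L^0\to L^1$ is $A_d$ by definition.
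\end{proof}

Let $E\subset A_d$ be the polynomial algebra generated by $\sigma_i(x_1^d,\ldots,x_m^d)$, $1\leq i\leq m$, and $z_1,\ldots,z_n$. Both $B$ and $A_d$ are finite $E$-modules. Depth will refer to the homogeneous maximal ideal of $E$.

\begin{lm}\label{dep}
Let $v\in E$ act on $L^r$ as multiplication by $\rho_{n-r}(v)$. Then the maps $\partial$ are $E$-linear, and $L^r$ is a finite $E$-module of depth $m+n-r$.
\end{lm}
\begin{proof}
For $\mathbf r=(r_1,\ldots,r_{d-1})$ with sum $r$, let $W_{\mathbf r}$ be the span of the determinants in which $r_i$ exponents are congruent to $i$ modulo $d$. Then $W_r=\bigoplus W_{\mathbf r}$. Each $W_{\mathbf r}$ is stable under multiplication by symmetric polynomials in $T_1^d,\ldots,T_r^d$, because this multiplication commutes with antisymmetrization. As $\rho_{n-r}(E)\subset F_{n-r}$, the action is well defined.

The substitution in each summand of $\partial$ turns $\rho_{n-r}(v)$ into $\rho_{n-r-1}(v)$. This is a polynomial in the $T_i^d$, so multiplication by it commutes with $\mathrm{pr}_i$. Hence $\partial$ is $E$-linear.

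Fix $\mathbf r$ and split $T_1,\ldots,T_r$ into consecutive blocks of sizes $r_1,\ldots,r_{d-1}$. In an element of $W_{\mathbf r}$, keep only the monomials whose exponents in the $i$-th block are congruent to $i$ modulo $d$, for all $i$. This operation is linear over symmetric polynomials in the $T_j^d$. Up to sign, it sends a basis determinant to a product of determinants, one for each block. By the bialternant formula, this product is a fixed nonzero polynomial times a product of Schur polynomials in the $T_j^d$ of the separate blocks. Every such product of Schur polynomials occurs exactly once.

Consequently $B_{n-r}\otimes W_{\mathbf r}$ is isomorphic, as an $E$-module, to the algebra of polynomials over $B_{n-r}$ in the $T_j^d$ that are symmetric in each block. This is a polynomial algebra in $m+n-r$ homogeneous generators. It is finite over $E$, since all $x_i$, $y_j$ and $T_l$ are integral over $\rho_{n-r}(E)$. Its depth over $E$ is therefore $m+n-r$.
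\end{proof}

{\it Proof of Theorem \ref{main}(c).}
We prove the statement for $A_d$, with $d$ in place of $p$ and $z_j$ in place of $\sigma_j(y)^p$. Let $\mathcal K^r$ be the kernel of $\partial$ on $L^r$, with $\mathcal K^n=L^n$. Proposition \ref{kos} gives exact sequences $0\to\mathcal K^r\to L^r\to\mathcal K^{r+1}\to 0$ for $r<n$. By the depth lemma \cite[Proposition 1.2.9]{bh},
\[\depth\mathcal K^r\geq\min(\depth L^r,\ \depth\mathcal K^{r+1}+1).\]
Lemma \ref{dep} and descending induction give $\depth\mathcal K^r\geq m+n-r$. So $A_d=\mathcal K^0$, which has dimension $m+n$, is Cohen--Macaulay.

Since $\sigma_r(x)=\sum_{i=0}^r\sigma_i(y)c_{r-i}$, the algebra $B$ is a polynomial algebra in $c_1,\ldots,c_m,\sigma_1(y),\ldots,\sigma_n(y)$. Hence $B$ is finite over the polynomial algebra $\Theta=K[c_1,\ldots,c_m,z_1,\ldots,z_n]$. Comparing the degrees of the generators shows that its rank is $d^n$. As $\Res_nB\subset A_d\subset B$, the $\Theta$-module $A_d$ is also finite of rank $d^n$. It is graded and Cohen--Macaulay, hence free.

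For $d=2$ there are $m+2n$ generators, and \eqref{minrel} lists $n$ relations. So $A_2$ is a complete intersection.

Let $d\geq 3$. The Hilbert series of a graded Gorenstein algebra satisfies $H(1/q)=\pm q^sH(q)$ for some integer $s$ \cite[Theorem 4.1]{st}. Replace $q$ by $1/q$ in Corollary \ref{hilb}. The term with $k=n-r$ then vanishes at $q=0$ to the order
\[s_0-r+\frac{dr(r+1)}2,\qquad\text{where } s_0=\frac{\delta(\delta+1)}2+n.\]
For $r\geq 1$ this is at least $s_0+2$. The term with $r=0$ is $\pm q^{s_0}/((q)_m(q)_n)$. Hence $H(1/q)=\pm q^{s_0}(1+2q+\ldots)$. But $H(q)=1+q+\ldots$, because $c_1$ spans the component of degree one. So $A_d$ is not Gorenstein.
\qed

\section{Concluding remarks}

For $n=1$, the relations in Theorem \ref{main} are the $2\times 2$ minors of
\[\begin{pmatrix}w_0&w_1&\ldots&w_{p-2}&w_{p-1}\\ w_1&w_2&\ldots&w_{p-1}&Z_1w_0\end{pmatrix}.\]
For $n\geq 2$ and $p\geq 3$, relations of $X$-degree two no longer suffice. For instance, when $p=3$ the polynomial invariants of $GL(2|2)$ have eight generators, six relations of $X$-degree two and one of $X$-degree three.

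Exchanging $x$ and $y$ inverts the series $\sum c_ru^r$. This does not change the algebra generated by its coefficients up to any given degree. So for $m<n$ a minimal generating set of $A_s$ consists of $c_1,\ldots,c_{n+(p-1)m}$ and $\sigma_1(x)^p,\ldots,\sigma_m(x)^p$.

The definition of $A_s$ makes sense over any commutative ring. In that generality, \cite[Proposition 4.1]{gmz} treats the stronger condition that $f|_{x_m=y_n=T}$ is independent of $T$. Section 1 lets us treat the derivative condition itself, including over rings such as $\mathbb Z/p^e\mathbb Z$.

\begin{pr}
Over any commutative ring $K$, the algebra $A_s$ is generated by the $c_r$ and the elements $\alpha\, g(y_1^d,\ldots,y_n^d)$, where $d\geq 2$, $\alpha\in K$ satisfies $d\alpha=0$, and $g$ is a symmetric polynomial over $\mathbb Z$.
\end{pr}
\begin{proof}
These elements satisfy the derivative condition, so they generate a subalgebra $A'$ of $A_s$. Let $f\in A_s$ and $\rho_{k-1}(f)=0$. It suffices to find $f'\in A'$ with $\rho_k(f')=\rho_k(f)$, since we can then proceed through $k=0,\ldots,n$.

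By Lemma \ref{res} and \eqref{fact},
\[\rho_k(f)=\sum_{\kappa(\lambda)=k}\ \sum_\mu\alpha_{\lambda\mu}\,\varepsilon_k(S_\lambda)\,m_\mu(T_1,\ldots,T_{n-k}),\]
where $\alpha_{\lambda\mu}\in K$ and the $m_\mu$ are the monomial symmetric polynomials. All derivatives of $\rho_k(f)$ in the $T_i$ vanish. Hence $\mu_i\alpha_{\lambda\mu}=0$ for every $i$.

A term with $\mu=\emptyset$ is the image of $\alpha_{\lambda\mu}\varepsilon_n(S_\lambda)\in A'$. For any other nonzero term, let $d$ be the greatest common divisor of the parts of $\mu$. Then $d\alpha_{\lambda\mu}=0$, and so $d\geq 2$. By Proposition \ref{basis} over $\mathbb Z$, we have $\varepsilon_k(S_\lambda)m_\mu=\rho_k(v)$ for an integer polynomial $v$ in the $c_r$ and the $\sigma_j(y_1^d,\ldots,y_n^d)$. The term is then the image of $\alpha_{\lambda\mu}v\in A'$.
\end{proof}

\end{document}
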